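\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\eb}{\mathbf e}
\newcommand{\nb}{\mathbf n}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathfrak e}
\newcommand{\Es}{{\rm E}_{\rm g.st}(\kappa,H)}
\numberwithin{equation}{section}

\title[Surface superconductivity near the third critical field]
{Three-dimensional surface superconductivity near the third critical field}
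\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the ground state energy of the three-dimensional Ginzburg-Landau
functional when the Ginzburg-Landau parameter is large and the applied field
approaches the third critical field. Superconductivity then occupies a thin
band of the boundary, around the curve where the field is tangent. On this
band, minimizers reduce to minimizers of the two-dimensional bulk functional,
with the normal component of the applied field as magnetic field. We also prove
that the surface layer carries vortices, with a net density equal to the normal
flux density.
\end{abstract}
\maketitle

\section{Introduction and Main results}

\subsection*{Motivation}
As the applied field $H$ decreases through the third critical field $H_{C_3}$,
a Type~II material becomes superconducting at its surface. For a long cylinder
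in an axial field this state is well understood when the Ginzburg-Landau
parameter $\kappa$ is large. A sheath covers the whole boundary, and its energy
grows quadratically with the distance to $H_{C_3}$ (cf. \cite{FH05,FH,CR}).

A bounded body in $\R^3$ meets the field at a variable angle, and less is known.
\begin{itemize}
\item The onset is a linear problem. It was analyzed by Lu-Pan \cite{LP},
Helffer-Morame \cite{HM04} and Fournais-Helffer \cite{FH09}, and further by
H\'erau-Raymond \cite{HR}. Superconductivity nucleates on the curve where the
field is tangent to the boundary.
\item At a distance of order $\kappa$ below $H_{C_3}$, Fournais-Kachmar-Persson
\cite{FKP}, following Pan \cite{P}, expressed the energy through a minimization
problem in a half-space. When $H_{C_3}-H=o(\kappa)$, their formula only says
that the energy is $o(\kappa)$.
\item Kulik \cite{Ku} predicted that a tilted field creates vortices in the
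surface layer. Fournais-Miqueu-Pan \cite{FMP} supported this picture by
constructing half-space states with a lattice structure.
\end{itemize}
To our knowledge, the leading term of the energy between the first two regimes
has remained open, and so has the existence of Kulik's vortices for minimizers
in a bounded sample. We settle both questions. The energy turns out to be
governed by the function that describes \emph{bulk} superconductivity in two
dimensions.

\subsection*{The functional}
Let $\Omega\subset\R^3$ be a bounded, simply connected domain with smooth
boundary, let $\beta$ be a unit vector and $\Fb(x)=\frac12\beta\times x$. We consider
\begin{equation}\label{eq:GL}
\mathcal E_{\kappa,H}(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2
-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx
+\kappa^2H^2\int_{\R^3}|\curl\Ab-\beta|^2dx\,,
\end{equation}
where $\psi\in H^1(\Omega;\C)$, $\Div\Ab=0$, $\Ab-\Fb\in L^6(\R^3)$ and
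$\nabla(\Ab-\Fb)\in L^2(\R^3)$. The infimum $\Es$ is attained. Every minimizer
satisfies $|\psi|\leq1$ and solves weakly (cf. \cite[Ch.~10]{FH})
\begin{equation}\label{eq:Euler}
\left\{\begin{array}{ll}
-(\nabla-i\kappa H\Ab)^2\psi=\kappa^2(1-|\psi|^2)\psi&\text{in }\Omega\,,\\
-\kappa H\Delta(\Ab-\Fb)=\mathbf 1_\Omega\,
{\rm Im}\big(\overline\psi(\nabla-i\kappa H\Ab)\psi\big)&\text{in }\R^3\,,\\
\nb\cdot(\nabla-i\kappa H\Ab)\psi=0&\text{on }\partial\Omega\,.
\end{array}\right.
\end{equation}
Here $\nb$ is the inward unit normal. We set
$$\nu=\beta\cdot\nb\,,\qquad\Gamma=\{x\in\partial\Omega:\nu(x)=0\}\,.$$
We fix a Lipschitz extension of $\nu$ to $\overline\Omega$, and $\nabla\nu$
always denotes the gradient along $\partial\Omega$.

\begin{assumption}\label{ass}
$\nabla\nu\neq0$ at every point of $\Gamma$.
\end{assumption}

This holds for every $\beta$ if $\partial\Omega$ has positive Gaussian curvature.
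By Sard's theorem, it holds for almost every $\beta$ whatever $\Omega$ is.

Let $\mu(\xi)$ be the lowest eigenvalue of
$\mathfrak h(\xi)=-\partial_t^2+(t-\xi)^2$ on $\R_+$ with the Neumann condition.
Its minimum is the de Gennes constant $\Theta_0=\mu(\xi_0)$. With $\phi_0$ the
positive normalized ground state of $\mathfrak h(\xi_0)$, we put
$$\delta_0=\tfrac12\mu''(\xi_0)\,,\qquad\Lambda=\Theta_0\int_0^\infty\phi_0^4\,dt\,.$$
We use the parameters
$$R=\sqrt{\kappa H}\,,\qquad\lambda=\frac\kappa H\,,\qquad
\eps=\lambda-\Theta_0\,,\qquad\tau=\frac1{R\,\eps^{3/2}}\,.$$
The regime of interest is, for an arbitrary constant $c_1>0$,
\begin{equation}\label{eq:regime}
\kappa\to\infty\,,\qquad\eps\to0_+\,,\qquad\tau\leq c_1\,.
\end{equation}
It means that $\kappa^{1/3}\lesssim\kappa/\Theta_0-H\ll\kappa$.

\subsection*{Energy asymptotics and applications}
Two known functions enter our results; both are recalled in
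Theorem~\ref{thm:known}. The first is the planar bulk energy
$g:[0,\infty)\to[-\frac12,0]$ of \cite{SS,FK}. The second is the energy $E(m)$
of \cite{HK1} for a planar field vanishing on a line. We define the continuous function
$$\ee(m)=m^{4/3}E(m)\quad(m>0)\,,\qquad\ee(0)=2\int_0^1g(b)\,db\,,$$
and, on $\Gamma$, the positive weight
$$q=\sqrt{\delta_0}\,\big(\delta_0|\nabla\nu|^2+(1-\delta_0)(\beta\cdot\nabla\nu)^2\big)^{1/2}.$$

\begin{thm}\label{thm:energy}{\bf[Ground state energy asymptotics]}
Under Assumption~\ref{ass} and \eqref{eq:regime},
$$\Es=\frac{R\,\eps^3}{\Lambda\sqrt{\delta_0}}
\left(\int_\Gamma\ee(\tau q)\,\frac{ds}{|\nabla\nu|}+o(1)\right).$$
\end{thm}

\begin{cor}\label{cor:cubic}{\bf[Cubic law]}
Under Assumption~\ref{ass}, if $H=\kappa/\Theta_0-\rho$ with
$\kappa^{1/3}\ll\rho\ll\kappa$, then
$$\Es=\frac{2\,\Theta_0^{11/2}}{\Lambda\sqrt{\delta_0}}
\left(\int_0^1g(b)\,db\right)\left(\int_\Gamma\frac{ds}{|\nabla\nu|}\right)
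\frac{\rho^3}{\kappa^2}\,\big(1+o(1)\big)\,.$$
\end{cor}

\begin{thm}\label{thm:L4}{\bf[Distribution of the order parameter]}
Suppose that Assumption~\ref{ass} and \eqref{eq:regime} hold, that
$\tau\to\tau_*$, and that $(\psi,\Ab)$ minimizes \eqref{eq:GL}.
\begin{enumerate}
\item For every Lipschitz function $h$ on $\overline\Omega$,
$$\frac R{\eps^3}\int_\Omega h|\psi|^4dx\to
-\frac2{\Theta_0\Lambda\sqrt{\delta_0}}\int_\Gamma h\,\ee(\tau_*q)\frac{ds}{|\nabla\nu|}\,.$$
\item If $\tau_*=0$, then for every bounded Lipschitz function $h$ on
$\overline\Omega\times\R$,
$$\frac R{\eps^3}\int_\Omega h\Big(x,\frac{\nu(x)}\eps\Big)|\psi|^4dx\to
-\frac2{\Theta_0\Lambda}\int_\Gamma\int_\R h(x,r)\,
g\big(\sqrt{\delta_0}\,|r|\big)\,dr\,\frac{ds}{|\nabla\nu|}\,.$$
\end{enumerate}
\end{thm}

\subsection*{Discussion of Theorems~\ref{thm:energy} and \ref{thm:L4}}
\begin{enumerate}
\item If $\tau\to0$, superconductivity fills the band
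$\{|\nu|<\eps/\sqrt{\delta_0}\}$ of the boundary. Crossing half of this band,
one runs through the whole planar mixed phase, from $g(0)$ on $\Gamma$ to
$g(1)$ at the edge. The width of the band accounts for the additional power of
$\rho$ compared with the cylinder.
\item If $\tau\to\tau_*>0$, the superconducting part of $\Gamma$ is
$\{\lambda_{\rm M}\,q^{2/3}<\tau_*^{-2/3}\}$, where $\lambda_{\rm M}$ is
Montgomery's constant (see Theorem~\ref{thm:known}). This set is non-empty
exactly when $\lim\eps R^{2/3}>\lambda_{\rm M}\min_\Gamma q^{2/3}$. The right
side is the second coefficient in the eigenvalue expansion of \cite{HM04}, which
determines $H_{C_3}$ up to $o(\kappa^{1/3})$ under the generic conditions of
\cite{FH09}.
\item Thus Theorem~\ref{thm:energy} gives the leading term whenever
$\kappa^{1/3}\lesssim H_{C_3}-H\ll\kappa$. In the last window,
$H_{C_3}-H=o(\kappa^{1/3})$, it only gives $\Es=o(\kappa^{-1})$.
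\end{enumerate}

\subsection*{Local profile and vortices}
Let $\sB$ be an affine function on $\R^2$ and $\sA$ a polynomial potential with
$\curl\sA=\sB$. Write $\nabla_\sA=\nabla-i\sA$ and
$$G(W;U)=\int_U\Big(|\nabla_\sA W|^2-|W|^2+\frac12|W|^4\Big)dX\,.$$
We call $W\in H^1_{\rm loc}(\R^2)$ a \emph{local minimizer for $\sB$} if
$G(W+\varphi;U)\geq G(W;U)$ for all bounded open sets $U$ and all
$\varphi\in H^1_0(U)$.

Given $x_\kappa\in\partial\Omega$, choose a direct orthonormal frame with
$\eb_3=\nb(x_\kappa)$ and $\beta=\sqrt{1-\nu^2}\,\eb_2+\nu\eb_3$. In this frame,
with origin $x_\kappa$, the boundary is locally a graph $x_3=f_\kappa(x_1,x_2)$. Set
$$\Phi_\kappa(Y,t)=\Big(\frac Y{R\sqrt\eps}\,,\ \frac tR
+f_\kappa\Big(\frac Y{R\sqrt\eps}\Big)\Big)\,,\qquad Y\in\R^2,\ t>0\,.$$

\begin{thm}\label{thm:profile}{\bf[Reduction to the planar functional]}
Suppose that \eqref{eq:regime} holds along a sequence, and that $\tau\to\tau_*$,
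$x_\kappa\to x_*$ and $\nu(x_\kappa)/\eps\to\nu_*\in\R$. Let $(\psi,\Ab)$
minimize \eqref{eq:GL}. There are real functions $\theta_\kappa$ such that,
along a subsequence,
$$\eps^{-1/2}e^{-i\theta_\kappa}\,\psi\circ\Phi_\kappa\to
\Lambda^{-1/2}\phi_0(t)\,W\big(Y_1/\sqrt{\delta_0},Y_2\big)
\quad\text{in }L^4_{\rm loc}(\R^2\times[0,\infty))\,,$$
where $W$ is a local minimizer for
\begin{equation}\label{eq:B}
\sB(X)=\sqrt{\delta_0}\,\Big(\nu_*+\tau_*\nabla\nu(x_*)\cdot
\big(\sqrt{\delta_0}\,X_1\eb_1+X_2\eb_2\big)\Big)\,.
\end{equation}
\end{thm}

Our last result also covers fields that are not close to $H_{C_3}$. Let
$\zeta(|\nu|)$ be the bottom of the spectrum of the magnetic Neumann Laplacian
in a half-space, for a constant unit field with normal component $\nu$.

\begin{thm}\label{thm:vortex}{\bf[Vortices in the surface layer]}
Let $\kappa\to\infty$, let $x_\kappa\in\partial\Omega$, and let $(\psi,\Ab)$
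minimize \eqref{eq:GL}. Assume one of the following:
\begin{enumerate}
\item[(i)] \eqref{eq:regime} holds, $\tau\to0$, $\nu(x_\kappa)/\eps\to\nu_*$ and
$0<\sqrt{\delta_0}\,|\nu_*|<1$. In this case put $r=(R\sqrt\eps)^{-1}$.
\item[(ii)] $\lambda\to\lambda_*\in(\Theta_0,1)$, $\nu(x_\kappa)\to\nu_*\neq0$ and
$\zeta(|\nu_*|)<\lambda_*$. In this case put $r=R^{-1}$.
\end{enumerate}
There is $C>0$ such that, for every $L\geq C$ and for $\kappa$ large depending on
$L$, there is a loop $\mathcal L\subset\Omega$ with these properties:
\begin{itemize}
\item $\mathcal L$ lies within $C/R$ of $\partial\Omega$\,;
\item $\mathcal L$ follows, within $Cr$, the positively oriented circle of center
$x_\kappa$ and radius $Lr$ in the tangent plane\,;
\item $\psi\neq0$ on $\mathcal L$ and
$\big|\deg(\psi,\mathcal L)-\frac12\nu_*L^2\big|\leq CL$\,.
\end{itemize}
\end{thm}

In both cases $\frac12\nu_*L^2$ is the limiting number of flux quanta through the
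circle. So vortex lines cross the layer with net density
$\kappa H\,\beta\cdot\nb/2\pi$. We do not prove that they form a lattice.
Theorem~\ref{thm:profile} transfers that question to the planar functional; see
\cite{DS} for recent progress on the Abrikosov problem.

\subsection*{Notation}
Constants $C,c>0$ may depend on $\Omega$, $\beta$ and $c_1$, but not on $\kappa$,
$H$ or the minimizer. We write $C_L$ if they also depend on $L$. Estimates are
meant for large $\kappa$. We set $D_j=-i\partial_j$ and $\ell=\eps^{-1/2}$.
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$.

\subsection*{On the proofs and the organization of the paper}
We adapt the scheme used by Assaad-Kachmar \cite{AK} for planar step fields.
\begin{itemize}
\item The energy is compared with $g$ on cells where the field can be frozen.
Here the cells lie on $\partial\Omega$ and the field is $\nu$. The cut and paste
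argument goes back to Sandier-Serfaty \cite{SS}.
\item As in \cite{AK} and \cite{K}, no pointwise gradient bound is used. The
induced potential is removed on each cell by the H\"older estimate coming from
the $\curl$-$\Div$ system.
\item As in \cite{AK}, the order parameter is excluded from a region by the
inequality $\|\nabla_\sA v\|^2\geq\pm\int(\curl\sA)|v|^2$. We use it in the
interior and also on surfaces parallel to $\partial\Omega$.
\end{itemize}
The difficulty is that the energy is a small remainder after a cancellation at
order one, so errors must be $o(\eps)$ on cells much wider than the magnetic
length. We handle this with the coercivity estimate in
Proposition~\ref{prop:coercive}, and by passing to the limit in the equation and
in the minimality condition. The corrector that produces $\delta_0$ is the one
from the linear theory \cite{HM02,HM04}.

Section~\ref{sec:lim} treats the limiting energies, Section~\ref{sec:apriori} the
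a priori estimates and Section~\ref{sec:trial} the trial states.
Theorem~\ref{thm:profile} is proved in Section~\ref{sec:local}, the global
asymptotics in Section~\ref{sec:proof}, and Theorem~\ref{thm:vortex} in
Section~\ref{sec:vortex}. Two standard tools are recalled in the appendices.

\section{The limiting energies}\label{sec:lim}

For an open set $U\subset\R^2$, let
$m_0(U)=\inf\{G(\varphi;U):\varphi\in C_c^\infty(U)\}$, and let $K_L$ be a square
of side $L$. We use the following known facts. Items (3) and (4) are the cited
statements after a dilation.

\begin{thm}\label{thm:known}~
\begin{enumerate}
\item {\rm(\cite[Sec.~3.2]{FH})} The function $\mu$ is smooth and
$\liminf_{|\xi|\to\infty}\mu(\xi)=1$. Its minimum $\Theta_0\in(0,1)$ is attained
only at $\xi_0\in(0,1)$, and $\delta_0>0$. Let $\phi_1$ be the derivative at
$\xi_0$ of the ground state with respect to $\xi$. Then $\phi_0$ and $\phi_1$ are
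real Schwartz functions satisfying the Neumann condition and, with $\hat t=t-\xi_0$,
\begin{equation}\label{eq:phi1}
(\mathfrak h(\xi_0)-\Theta_0)\phi_1=2\hat t\phi_0\,,\qquad
\delta_0=1-2\int_0^\infty\hat t\,\phi_0\phi_1\,dt\,.
\end{equation}
\item {\rm(\cite{LP,HM02})} The function $\zeta$ is strictly increasing on
$[0,1]$, with $\zeta(0)=\Theta_0$ and $\zeta(1)=1$.
\item {\rm(\cite{SS,FK})} If $\sB=b$ is constant, then $m_0(K_L)/L^2\to g(|b|)$ as
$L\to\infty$. The function $g$ is continuous, $g(0)=-\frac12$, $g<0$ on $[0,1)$
and $g=0$ on $[1,\infty)$.
\item {\rm(\cite{HK1,HK2})} If $\sB=mX_2$ with $m>0$, then
$m_0((0,L)\times\R)/L\to m^{1/3}E(m)=\ee(m)/m$ as $L\to\infty$. The function $\ee$
is continuous and non-positive on $[0,\infty)$. It vanishes exactly for
$m\geq\lambda_{\rm M}^{-3/2}$, where $\lambda_{\rm M}$ is the bottom of the
spectrum of $-\nabla_\sA^2$ for $\sB=X_2$.
\end{enumerate}
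\end{thm}

Two identities will be used in two and in three dimensions. Let $W$ be a critical
point of $\int|\nabla_\sA W|^2-\lambda|W|^2+\frac\lambda2|W|^4$. Testing the
equation with $\chi^2W$, for real Lipschitz $\chi$, gives
\begin{equation}\label{eq:test}
\|\nabla_\sA(\chi W)\|^2-\lambda\|\chi W\|^2+\lambda\int\chi^2|W|^4
=\int|\nabla\chi|^2|W|^2\,.
\end{equation}
Replacing $W$ by $W+\varphi$ changes the energy by
\begin{equation}\label{eq:var}
\|\nabla_\sA\varphi\|^2-\lambda\|\varphi\|^2+\lambda\int N(W,\varphi)\,,\qquad
N(W,\varphi)=|W|^2|\varphi|^2+\tfrac12\big(2{\rm Re}(\overline W\varphi)+|\varphi|^2\big)^2.
\end{equation}
We also recall that, for compactly supported functions on $\R^2$
(cf. \cite[Lem.~1.4.1]{FH}),
\begin{equation}\label{eq:curl}
\|\nabla_\sA v\|^2\geq\pm\int(\curl\sA)|v|^2\,.
\end{equation}

\begin{lem}\label{lem:model}
Let $\sigma\in[\frac12,1]$, let $\alpha\in C^\infty(\R^2;\R)$, and set
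$\Pi_1=D_1-\alpha(y)$ and $\Pi_2=D_2$. There is a universal $c>0$ such that every
$z\in H^1(\R^2\times\R_+)$ with bounded support satisfies
$$\|(\Pi_1+\sqrt\sigma\,\xi_0-\sigma t)z\|^2+\|\Pi_2z\|^2+\|D_tz\|^2-\sigma\Theta_0\|z\|^2
\geq c\int\frac{|\Pi_1z|^2+|\Pi_2z|^2}{(1+t)^2}\,dy\,dt\,.$$
\end{lem}

\begin{proof}
Let $\mathfrak q_k$ be the quadratic form of $\mathfrak h(\xi_0+k)$. We claim that
$$\mathfrak q_k(w)-\Theta_0\|w\|^2\geq c\,k^2\int_0^\infty(1+t)^{-2}|w|^2dt
\qquad(k\in\R)\,.$$
For $|k|\leq1$, this follows from $\mu(\xi_0+k)\geq\Theta_0+ck^2$. For $|k|\geq1$
we have $\mu(\xi_0+k)\geq\Theta_0+c$, so the left side is at least
$c(\mathfrak q_k(w)+\|w\|^2)$. The claim then follows from
$k^2(1+t)^{-2}\leq2(t-\xi_0-k)^2+2$.

Conjugation by $\exp(i\int_0^{y_1}\alpha)$ and the Fourier transform in $y_1$
turn $\Pi_1$ into multiplication by a real variable $k$, and do not act on $t$.
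Apply the claim with $k/\sqrt\sigma$, in the variable $\sqrt\sigma\,t$. This
gives the term in $\Pi_1$. The term in $\Pi_2$ is immediate.
\end{proof}

Let $\mathcal D_L=\{X\in\R^2:\delta_0X_1^2+X_2^2<L^2\}$.

\begin{prop}\label{prop:planar}
Let $W$ be a local minimizer for $\sB$, and let $L\geq1$.
\begin{enumerate}
\item If $\sB=b$ is constant, then, with a universal $C$,
$$\Big|\frac1{|\mathcal D_L|}\int_{\mathcal D_L}|W|^4+2g(|b|)\Big|\leq CL^{-1/2}\,.$$
\item If $\sB$ is linear and $|\nabla\sB|=m>0$, then, with $C$ locally uniform in $m$,
$$\Big|\int_{\mathcal D_L}|W|^4+\frac{2\ee(m)}m\,
{\rm length}\big(\mathcal D_L\cap\{\sB=0\}\big)\Big|\leq C\,.$$
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1.} (Local bounds.) Put $\varrho=|W|^2+|W|^4+|\nabla_\sA W|^2$. Use
\eqref{eq:test} with $\lambda=1$ and $\chi=\eta^2$, where $\eta$ is a cut-off
around a unit disc. Young's inequality absorbs the terms in $|W|^2$, and we get
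\begin{equation}\label{eq:unit}
\int_{B(Z,1)}\varrho\leq C\qquad(Z\in\R^2)\,.
\end{equation}
In case (2), rotate the axes so that $\sB=mX_2$. Take
$\chi=\eta(X_2)e^{-|X-Z|/2}$, where $\eta=0$ for $X_2\leq3/m$ and $\eta=1$ for
$X_2\geq3/m+1$. This choice is admissible by \eqref{eq:unit}. By \eqref{eq:test}
and \eqref{eq:curl},
$$\int\chi^2\big(|W|^2+|W|^4\big)\leq2\int|\eta'|^2e^{-|X-Z|}|W|^2\leq Ce^{-|Z_2|/2}\,.$$
The lower half-plane is treated in the same way, and \eqref{eq:test} then bounds
the gradient. Hence, in case (2),
\begin{equation}\label{eq:unit2}
\int_{B(Z,1)}\varrho\leq Ce^{-|Z_2|/2}\,.
\end{equation}

{\bf Step 2.} (Cut and paste.) Let $U$ be a rectangle, and let $\mathcal N$ be the
integral of $\varrho$ over $\{\dist(X,\partial U)<1\}$. With
$\chi=\min(1,\dist(\cdot,U^c))$, identity \eqref{eq:test} shows that
$G(\chi W;U)$ equals $-\frac12\int_U|W|^4+O(\mathcal N)$. The same is then true
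of $G(W;U)$. Clearly $m_0(U)\leq G(\chi W;U)$.

Conversely, for $\varphi\in C_c^\infty(U)$, compare $W$ with
$\varphi+\min(1,\dist(\cdot,U))W$. Minimality gives
$G(W;U)\leq G(\varphi;U)+C\mathcal N$. Therefore
\begin{equation}\label{eq:paste}
\Big|\frac12\int_U|W|^4+m_0(U)\Big|\leq C\mathcal N\,.
\end{equation}

{\bf Step 3.} (Constant field.) For a square of side $l\geq1$ we have
$\mathcal N\leq Cl$, and $m_0$ does not depend on the position of the square.
Apply \eqref{eq:paste} to a square of side $kl$ and to its $k^2$ subsquares of
side $l$. Letting $k\to\infty$ gives $|m_0(K_l)-g(|b|)l^2|\leq Cl$. Thus
$$\Big|\int_{K_l}|W|^4+2g(|b|)l^2\Big|\leq Cl$$
for every such square. Tile the plane with $l=\sqrt L$. The squares meeting
$\partial\mathcal D_L$ have total area $O(L^{3/2})$, and (1) follows from
\eqref{eq:unit}.

{\bf Step 4.} (Linear field.) By \eqref{eq:unit2}, estimate \eqref{eq:paste}
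extends to strips $U=I\times\R$, with $\mathcal N\leq C$. The subdivision
argument gives $|\int_U|W|^4+2|I|\ee(m)/m|\leq C$. Choose $I=(-l,l)$ to be the
chord cut from $\{X_2=0\}$ by the rotated ellipse. The symmetric difference of
the ellipse and the strip lies in $\{\,||X_1|-l|\leq C|X_2|\,\}$. Its
contribution is $O(1)$ by \eqref{eq:unit2}.
\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

Let $(\psi,\Ab)$ be a minimizer. On $\Omega_R=R\Omega$ we put
$$u(x)=\psi(x/R)\,,\qquad\Fb(x)+\ab(x)=R\Ab(x/R)\,,\qquad
\nabla_{\!A}=\nabla-i\Fb-i\ab\,,$$
$$Q(v)=\|\nabla_{\!A}v\|^2\,,\qquad d(x)=\dist(x,\partial\Omega_R)\,,\qquad
\nu_R(x)=\nu(x/R)\,.$$
The function $u$ minimizes $Q(v)-\lambda\|v\|^2+\frac\lambda2\int|v|^4$ over
$H^1(\Omega_R)$, so \eqref{eq:test} and \eqref{eq:var} apply to it. In particular
$Q(u)\leq\lambda\|u\|^2$ and
\begin{equation}\label{eq:virial}
R\,\Es=-\frac\lambda2\int_{\Omega_R}|u|^4+R^2\int_{\R^3}|\curl\ab|^2\,.
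\end{equation}
By \eqref{eq:Euler},
$-R^2\Delta\ab=\mathbf 1_{\Omega_R}{\rm Im}(\overline u\,\nabla_{\!A}u)$. For
$\lambda\leq1$, Lemma~\ref{lem:reg} and $|u|\leq1$ give
\begin{equation}\label{eq:a}
\|\nabla\ab\|_{L^6}+\sup_{x\neq x'}\frac{|\ab(x)-\ab(x')|}{|x-x'|^{1/2}}
\leq\frac C{R^2}\|u\|\,,\qquad
\|\nabla\ab\|\leq\frac C{R^2}\|u\|_{L^3}\|u\|\,.
\end{equation}

\begin{lem}\label{lem:normal}
Fix $\lambda_1\in(\Theta_0,1)$ and let $\lambda_2=\frac12(1+\lambda_1)$. There are
$T,\gamma,C>0$ such that the following holds if $\Theta_0\leq\lambda\leq\lambda_1$.
\begin{enumerate}
\item For $v\in H^1(\Omega_R)$, $Q(v)\geq\lambda_2\|v\|^2-\int_{\{d<T\}}|v|^2$.
The last term may be omitted if $v\in H^1_0(\Omega_R)$.
\item If $\chi\geq0$ is Lipschitz and $|\nabla\chi|\leq2\gamma\chi$, then
$\int\chi^2(|u|^2+|\nabla_{\!A}u|^2)\leq C\int_{\{d<T\}}\chi^2|u|^2$.
\item $|\ab(x)-\ab(x')|\leq CR^{-1}|x-x'|^{1/2}$.
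\end{enumerate}
\end{lem}

\begin{proof}
Since $\|u\|\leq CR^{3/2}$, we have $\|\nabla\ab\|_{L^6}\leq CR^{-1/2}$. Let
$v\in H^1_0(\Omega_R)$. Use \eqref{eq:curl} on the planes orthogonal to $\beta$,
and then the H\"older, Sobolev and diamagnetic inequalities:
$$Q(v)\geq\int(1+\beta\cdot\curl\ab)|v|^2
\geq\|v\|^2-CR^{-1/2}\big(Q(v)+\|v\|^2\big)\,.$$
Hence $Q(v)\geq(1-CR^{-1/2})\|v\|^2$. For general $v$, take
$\chi_1^2+\chi_2^2=1$ with $\chi_2=0$ for $d\leq T/2$, $\chi_2=1$ for $d\geq T$,
and $|\nabla\chi_j|\leq C/T$. The localization formula gives
$$Q(v)\geq(1-CR^{-1/2})\|\chi_2v\|^2-CT^{-2}\|v\|^2\,,$$
and (1) follows for a large fixed $T$.

Choose $\gamma$ with $8\gamma^2=\lambda_2-\lambda_1$. By \eqref{eq:test},
$Q(\chi u)\leq(\lambda_1+4\gamma^2)\|\chi u\|^2$. Together with (1), this proves
(2). Taking $\chi=1$ in (2) gives $\|u\|\leq CR$, and (3) follows from \eqref{eq:a}.
\end{proof}

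From here to the end of Section~\ref{sec:proof} we assume \eqref{eq:regime}. Note that
\begin{equation}\label{eq:scales}
R^{-1}=\tau\eps^{3/2}\,,\qquad\ell/R=\tau\eps\,.
\end{equation}
For $p\in\partial\Omega_R$ we use the coordinates $(y,t)$ and the operators $P$
and $P^\flat$ of Lemma~\ref{lem:gauge}. On $\{|y|<L\ell,\ 0<t<L\ell\}$,
Lemma~\ref{lem:normal} and \eqref{eq:scales} give
\begin{equation}\label{eq:errors}
|f|\leq C_L\sqrt\eps\,,\qquad|\nabla f|\leq C_L\eps\,,\qquad
|\ab-\ab(p)|\leq C_L\eps^{5/4}\,,\qquad t/2\leq d\leq t\,.
\end{equation}

\begin{prop}\label{prop:coercive}
There are $M,C>0$ such that, with
$\mathcal S=\{x\in\Omega_R:d(x)<T,\ |\nu_R(x)|\leq M\eps\}$,
$$Q(v)\geq(\lambda+2\eps)\|v\|^2-C\eps\int_{\mathcal S}|v|^2
\qquad\big(v\in H^1(\Omega_R)\big)\,.$$
\end{prop}

\begin{proof}
Take a partition of unity $\sum\chi_j^2=1$ with $\sum|\nabla\chi_j|^2\leq C_0\eps$.
We arrange that each $\chi_j$ is supported either inside $\Omega_R$ or in a ball
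$B(p,\ell)$ with $p\in\partial\Omega_R$. By the localization formula, it suffices
to prove that
\begin{equation}\label{eq:cell}
Q(v)\geq(\Theta_0+C_*\eps)\|v\|^2-C\eps\int_{\mathcal S}|v|^2\,,\qquad C_*=C_0+3\,,
\end{equation}
for $v$ with such a support. The interior case is contained in
Lemma~\ref{lem:normal}(1). In the boundary case, let $z$ represent $v$ as in
Lemma~\ref{lem:gauge}. By \eqref{eq:errors},
$$Q(v)\geq(1-C\eps)\|P^\flat z\|^2-C\eps\|z\|^2\,.$$
Let $\nu_0\in(0,\frac12)$ be a small constant, chosen below.

Suppose that $|\nu_p|\geq\nu_0$. Up to the term $\sigma_pf=O(\sqrt\eps)$, the
operator $P^\flat$ is that of a constant field in a half-space. So
$Q(v)\geq(\zeta(\nu_0)-C\sqrt\eps)\|v\|^2$, and \eqref{eq:cell} holds because
$\zeta(\nu_0)>\Theta_0$.

Suppose that $|\nu_p|\leq\nu_0$. Apply Lemma~\ref{lem:model} with
$\sigma=\sigma_p\geq1-\nu_p^2$ and $\alpha=\sigma_pf-\nu_py_2+\sqrt{\sigma_p}\,\xi_0$.
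The planar potential $(\alpha,0)$ has curl
$\nu_p-\sigma_p\partial_2f=\nu_p+O(\eps)$. Using \eqref{eq:curl} at each depth
$t$, we obtain
$$Q(v)\geq(\Theta_0-\nu_p^2-C_1\eps)\|v\|^2+c_2|\nu_p|\int_{\{d<T\}}|v|^2\,,$$
with $C_1$ and $c_2$ independent of $\nu_0$. Add $1-\theta$ times this inequality
to $\theta$ times that of Lemma~\ref{lem:normal}(1), where
$$\theta=\frac{\nu_p^2+(C_1+C_*)\eps}{\lambda_2-\Theta_0}\,.$$
If $\nu_0$ is small enough, then $\theta\leq\frac12$ and
$$Q(v)\geq(\Theta_0+C_*\eps)\|v\|^2
+\Big(\frac{c_2}4|\nu_p|-C_2\eps\Big)\int_{\{d<T\}}|v|^2\,.$$
The last coefficient is negative only if $|\nu_p|<4C_2\eps/c_2$. By
\eqref{eq:scales}, $\nu_R$ varies by $O(\eps)$ on $B(p,\ell)$. In that case,
therefore, $B(p,\ell)\cap\{d<T\}\subset\mathcal S$ for a large fixed $M$. This
proves \eqref{eq:cell}.
\end{proof}

\begin{thm}\label{thm:apriori}
The following estimates hold.
\begin{enumerate}
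\item $\displaystyle\int_{\Omega_R}e^{2\dist(x,\mathcal S)/\ell}
\big(\eps|u|^2+|u|^4\big)dx\leq C\eps^2|\mathcal S|$\,.
\item $\displaystyle\int_{\Omega_R\cap B(p,L\ell)}e^{2\gamma d}
\big(|u|^2+|\nabla_{\!A}u|^2\big)dx\leq C_L$ for all $p\in\partial\Omega_R$.
\item $R^2\|\curl\ab\|^2\leq CR^{-2/3}\eps^2|\mathcal S|$\,.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\chi>0$ be Lipschitz with $|\nabla\chi|\leq\chi/\ell$. By \eqref{eq:test} and
Proposition~\ref{prop:coercive},
$$\eps\|\chi u\|^2+\lambda\int\chi^2|u|^4\leq C\eps\int_{\mathcal S}\chi^2|u|^2
\leq\frac\lambda2\int\chi^2|u|^4+C\eps^2\int_{\mathcal S}\chi^2\,.$$
The choice $\chi=e^{\dist(x,\mathcal S)/\ell}$ gives (1). For
$\chi=e^{-|x-p|/\ell}$ we have $\int_{\mathcal S}\chi^2\leq C\ell^2$, hence
$\|\chi u\|^2\leq C$. Lemma~\ref{lem:normal}(2) with the weight $\chi e^{\gamma d}$
then gives (2).

By (1), $\|u\|^2\leq C\eps|\mathcal S|$ and
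$\|u\|_{L^3}^3\leq\|u\|\,\|u\|_{L^4}^2\leq C\eps^{3/2}|\mathcal S|$. So
\eqref{eq:a} yields $R^2\|\curl\ab\|^2\leq CR^{-2}\eps^2|\mathcal S|^{5/3}$. Since
$|\mathcal S|\leq CR^2$, we get (3).
\end{proof}

\section{Energy of the trial states}\label{sec:trial}

In this section and the next, the hypotheses of Theorem~\ref{thm:profile} hold and
$p=Rx_\kappa$. In the coordinates of Lemma~\ref{lem:gauge} we set $y=\ell Y$ and write
\begin{equation}\label{eq:v}
u=\sqrt\eps\,e^{i\vartheta_p}e^{i\xi_0y_1}\,v_\kappa(Y,t)\,.
\end{equation}
Up to the phase, $v_\kappa$ is $\eps^{-1/2}\psi\circ\Phi_\kappa$. Note that
$|u|^2dx=|v_\kappa|^2dY\,dt$. From now on, norms are taken with respect to $dY\,dt$.

We keep the letter $P$ for the operator acting on $v_\kappa$. On the cell
$\mathcal C_L=\{|Y|<L,\ 0<t<L\ell\}$, by \eqref{eq:errors} and $1-\sigma_p=O(\eps^2)$,
\begin{equation}\label{eq:P}
P=P^0-\eps(\omega_1,\omega_2,0)D_t+O(\eps^{5/4})\,,\qquad
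P^0=\big(\sqrt\eps\,\Pi_1-\hat t,\ \sqrt\eps\,\Pi_2,\ D_t\big)\,.
\end{equation}
The remainder is a multiplication operator, and
$$\Pi_1=D_{Y_1}-\alpha_\kappa\,,\quad\Pi_2=D_{Y_2}\,,\quad
\alpha_\kappa=\ell\sigma_pf(\ell Y)-\frac{\nu_p}\eps Y_2\,,\quad
\omega=\frac{(\nabla f)(\ell Y)}\eps\,.$$
Let $\mathrm{II}$ be the Hessian at the origin of the graph function of
$\partial\Omega$ at $x_*$. By Taylor's formula and \eqref{eq:scales}, in
$C^\infty_{\rm loc}$,
$$\omega\to\tau_*\mathrm{II}\,Y\,,\qquad
\alpha_\kappa\to\alpha_*=\tfrac12\tau_*\,\mathrm{II}(Y,Y)-\nu_*Y_2\,.$$
On a graph, $\nu=(\nu_p-\sigma_p\partial_2f)(1+|\nabla f|^2)^{-1/2}$. Hence
$\nabla\nu(x_*)=-\mathrm{II}\,\eb_2$ and
\begin{equation}\label{eq:curlalpha}
-\partial_2\alpha_*=\nu_*+\tau_*\nabla\nu(x_*)\cdot Y\,.
\end{equation}
We introduce the operator $\mathcal H=\delta_0(D_{Y_1}-\alpha_*)^2+D_{Y_2}^2-1$.

Fix a smooth $\eta$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$. For
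$L\geq1$ and $\varphi\in C_c^\infty(\{|Y|<L\})$, define the trial state
$$\Psi_\kappa=\eta(t/\ell)\big(\phi_0\,\varphi+\sqrt\eps\,\phi_1\,\Pi_1\varphi\big)\,.$$

\begin{prop}\label{prop:trial}
Let $z_\kappa\in H^1(\mathcal C_L)$, with $z_\kappa$ and $Pz_\kappa$ bounded in
$L^2(\mathcal C_L)$. Suppose that $z_\kappa$, extended by zero for $t>L\ell$,
converges weakly in $L^2$ to $\phi_0(t)z(Y)$. Then
$$\eps^{-1}\big(\langle Pz_\kappa,P\Psi_\kappa\rangle
-\lambda\langle z_\kappa,\Psi_\kappa\rangle\big)\to\langle z,\mathcal H\varphi\rangle\,.$$
\end{prop}

\begin{proof}
By \eqref{eq:P}, $D_tz_\kappa$ and $P^0z_\kappa$ are bounded in $L^2$. Consequently
$$P^0z_\kappa\rightharpoonup(-\hat t\phi_0,0,-i\phi_0')\,z\ \text{ weakly},\qquad
P^0\Psi_\kappa\to(-\hat t\phi_0,0,-i\phi_0')\,\varphi\ \text{ strongly}.$$
Using \eqref{eq:P} again,
$$\eps^{-1}\big(\langle Pz_\kappa,P\Psi_\kappa\rangle
-\langle P^0z_\kappa,P^0\Psi_\kappa\rangle\big)
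=-\sum_{j=1}^2\big(\langle\omega_jD_tz_\kappa,P^0_j\Psi_\kappa\rangle
+\langle P^0_jz_\kappa,\omega_jD_t\Psi_\kappa\rangle\big)+o(1)\,.$$
The terms with $j=2$ tend to zero. The limits of the two terms with $j=1$ contain
the opposite factors $\pm i\int\hat t\phi_0\phi_0'\,dt$, so they cancel. We may
thus replace $P$ by $P^0$.

The state $\Psi_\kappa$ satisfies the Neumann condition at $t=0$, and
$$P^0\cdot P^0=\mathfrak h(\xi_0)-2\sqrt\eps\,\hat t\,\Pi_1+\eps(\Pi_1^2+\Pi_2^2)\,.$$
By \eqref{eq:phi1}, the terms of order $1$ and $\sqrt\eps$ in
$(P^0\cdot P^0-\lambda)\Psi_\kappa$ cancel. The cut-off contributes
$O(\eps^\infty)$. Hence, in $L^2$,
$$(P^0\cdot P^0-\lambda)\Psi_\kappa=\eps\Big(\phi_0(\Pi_1^2+\Pi_2^2-1)\varphi
-2\hat t\phi_1\Pi_1^2\varphi\Big)+O(\eps^{3/2})\,.$$
Integrate by parts, pass to the weak limit, and use the formula for $\delta_0$ in
\eqref{eq:phi1}.
\end{proof}

\section{The local limit and proof of Theorem~\ref{thm:profile}}\label{sec:local}

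\begin{proof}[Proof of Theorem~\ref{thm:profile}]~

{\bf Step 1.} (Compactness.) By Theorem~\ref{thm:apriori}(2) and \eqref{eq:errors},
for every $L\geq1$,
\begin{equation}\label{eq:vbound}
\int_{\mathcal C_L}e^{\gamma t}\big(|v_\kappa|^2+|Pv_\kappa|^2\big)\leq C_L\,.
\end{equation}
By \eqref{eq:P}, this also bounds $\partial_tv_\kappa$ in $L^2(\mathcal C_L)$.

Let $\chi=\eta(|Y|/2L)\,\eta(t/2L\ell)$. Its gradient in the variable $x$ is
$O(\sqrt\eps)$. So \eqref{eq:test}, \eqref{eq:P} and \eqref{eq:vbound} give
$$\|P^0(\chi v_\kappa)\|^2\leq\Theta_0\|\chi v_\kappa\|^2+C_L\eps\,.$$
Apply Lemma~\ref{lem:model} with $\sigma=1$ in the variables $(y,t)$, where the
operators $\Pi_j$ of that lemma are $\sqrt\eps$ times the present ones. We get
$$\int_{\mathcal C_L}(1+t)^{-2}|\nabla_Yv_\kappa|^2\leq C_L\,.$$
Consider the slab $\{|Y|<L,\ k<t<k+1\}$ with $k\leq L\ell$. There, $v_\kappa$ has
$H^1$ norm at most $C_L(1+k)$ and $L^2$ norm at most $C_Le^{-\gamma k/2}$. By the
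Sobolev embedding into $L^6$ and interpolation, its $L^4$ norm is at most
$C_L(1+k)e^{-\gamma k/8}$. Rellich's theorem and a diagonal argument now give a
subsequence and a limit $v_*$ such that, for every $L$,
\begin{equation}\label{eq:conv}
\mathbf 1_{\mathcal C_L}v_\kappa\to v_*\quad\text{in }(L^2\cap L^4)(\{|Y|<L\}\times\R_+)\,.
\end{equation}
The convergence is also weak in $H^1$ on bounded sets.

{\bf Step 2.} (The equation.) For $\Psi$ vanishing near the lateral and upper
sides of $\mathcal C_L$, the equation for $u$ reads
\begin{equation}\label{eq:veq}
\langle Pv_\kappa,P\Psi\rangle-\lambda\langle v_\kappa,\Psi\rangle
=-\lambda\eps\langle|v_\kappa|^2v_\kappa,\Psi\rangle\,.
\end{equation}
Take a fixed $\Psi\in C_c^\infty(\R^2\times[0,\infty))$ and let $\kappa\to\infty$.
We find that, for almost every $Y$, $v_*(Y,\cdot)$ is an $L^2$ solution of the
Neumann problem $(\mathfrak h(\xi_0)-\Theta_0)v_*=0$. Thus $v_*=\phi_0(t)w(Y)$
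with $w\in H^1_{\rm loc}(\R^2)$.

Next take $\Psi=\Psi_\kappa$ in \eqref{eq:veq} and divide by $\eps$.
Proposition~\ref{prop:trial} and \eqref{eq:conv} yield
$$\mathcal Hw+\Lambda|w|^2w=0\,.$$

{\bf Step 3.} (Minimality.) Since $u$ is a minimizer, \eqref{eq:var} gives
$$\|P\Psi_\kappa\|^2-\lambda\|\Psi_\kappa\|^2+\lambda\eps\int N(v_\kappa,\Psi_\kappa)\geq0\,.$$
Divide by $\eps$, and use Proposition~\ref{prop:trial} with $z_\kappa=\Psi_\kappa$
together with \eqref{eq:conv}. This gives
$$\langle\varphi,\mathcal H\varphi\rangle+\Lambda\int N(w,\varphi)\geq0
\qquad\big(\varphi\in C_c^\infty(\R^2)\big)\,.$$
Put $Y=(\sqrt{\delta_0}X_1,X_2)$, $W(X)=\sqrt\Lambda\,w(Y)$ and
$\sA=(\sqrt{\delta_0}\,\alpha_*,0)$. By \eqref{eq:curlalpha}, $\curl\sA$ is the
field in \eqref{eq:B}. By Step~2, $W$ is a critical point of $G$. The last
inequality and \eqref{eq:var} show that it is a local minimizer.
\end{proof}

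For $p\in\partial\Omega_R$, define
$$I_L(p)=\eps^{-1}\int_{\Omega_R\cap B(p,L\ell)}|u|^4dx\,.$$
In the variables $(Y,t)$, the domain of integration lies in $\mathcal C_{2L}$ and
converges to $\{|Y|<L\}\times\R_+$. Along the subsequence above, \eqref{eq:conv}
therefore gives
\begin{equation}\label{eq:IL}
I_L(Rx_\kappa)\to\frac{\sqrt{\delta_0}}{\Theta_0\Lambda}\int_{\mathcal D_L}|W|^4dX\,.
\end{equation}

\section{Proof of the main theorems: Energy and $L^4$-norm asymptotics}\label{sec:proof}

Let $\Gamma_R=R\Gamma$. By Assumption~\ref{ass} and $R^{-1}\ll\eps$,
\begin{equation}\label{eq:S}
|\mathcal S|\leq CR^2\eps\,,\qquad
\mathcal S\subset\{\dist(x,\Gamma_R)\leq CR\eps\}\,,\qquad R\eps=\ell/\tau\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:L4}]
Consider the measure $\mathfrak m=(R^2\eps^3)^{-1}|u|^4dx$ on $\Omega_R$. It is the
image of $R\eps^{-3}|\psi|^4dx$ under $x\mapsto Rx$. By
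Theorem~\ref{thm:apriori}(1) and \eqref{eq:S},
\begin{equation}\label{eq:tight}
\int e^{2\dist(x,\mathcal S)/\ell}\,d\mathfrak m\leq C\,.
\end{equation}
Below, $o(1)$ refers to $\kappa\to\infty$ with $L$ fixed, and the constants in
$O(\cdot)$ do not depend on $L$.

{\bf The case $\tau_*=0$.}
Let $\tilde h(x)=h(x/R,\nu_R(x)/\eps)$. On a ball of radius $L\ell$, it varies by
at most $CL\tau=o(1)$. Since $\ell\ll R$, we have, uniformly in $x\in\Omega_R$,
$$\frac{{\rm area}(\partial\Omega_R\cap B(x,L\ell))}{\pi L^2\ell^2}
=\Big(1-\frac{d(x)^2}{L^2\ell^2}\Big)_++o(1)\,.$$
Moreover $d\leq\dist(\cdot,\mathcal S)+T$. Fubini's theorem and \eqref{eq:tight} give
\begin{equation}\label{eq:Fubini}
\frac1{R^2\eps}\int_{\partial\Omega_R}\tilde h(p)\frac{I_L(p)}{\pi L^2}\,dS(p)
=\int\tilde h\,d\mathfrak m+O(L^{-2})+o(1)\,.
\end{equation}
Let $M'=\max(M+1,\delta_0^{-1/2})$. If $|\nu_R(p)|>M'\eps$, then
$\dist(p,\mathcal S)\geq c\ell/\tau$. By \eqref{eq:tight}, these points contribute
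$o(1)$ to the left side of \eqref{eq:Fubini}.

The remaining points form a set of area $O(R^2\eps)$. On this set,
$$\limsup_{\kappa\to\infty}\ \sup_p\Big|\frac{I_L(p)}{\pi L^2}
+\frac2{\Theta_0\Lambda}\,g\Big(\frac{\sqrt{\delta_0}\,|\nu_R(p)|}\eps\Big)\Big|
\leq CL^{-1/2}\,.$$
To see this, choose points attaining the supremum and extract a subsequence to
which Theorem~\ref{thm:profile} applies. Then use \eqref{eq:IL},
Proposition~\ref{prop:planar}(1), the continuity of $g$, and
$|\mathcal D_L|=\pi L^2/\sqrt{\delta_0}$. Since $g=0$ on $[1,\infty)$, we arrive at
$$\int\tilde h\,d\mathfrak m=-\frac2{\Theta_0\Lambda\,\eps}\int_{\partial\Omega}
h\Big(x,\frac\nu\eps\Big)\,g\Big(\frac{\sqrt{\delta_0}\,|\nu|}\eps\Big)dS
+O(L^{-1/2})+o(1)\,.$$
Apply the co-area formula with $r=\nu/\eps$. Letting $\kappa\to\infty$ and then
$L\to\infty$ proves (2). Since
$\int_\R g(\sqrt{\delta_0}|r|)\,dr=\ee(0)/\sqrt{\delta_0}$, we also get (1) in
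this case.

{\bf The case $\tau_*>0$.}
Let $\tilde h(x)=h(x/R)$. By \eqref{eq:S}, estimate \eqref{eq:tight} now holds with
$\Gamma_R$ in place of $\mathcal S$. Uniformly in $x$,
$$\frac{{\rm length}(\Gamma_R\cap B(x,L\ell))}{2L\ell}
=\Big(1-\frac{\dist(x,\Gamma_R)^2}{L^2\ell^2}\Big)_+^{1/2}+o(1)\,.$$
So Fubini's theorem gives
$$\int_\Gamma h(x)\,\frac{\tau I_L(Rx)}{2L}\,ds(x)
=\int\tilde h\,d\mathfrak m+O(L^{-2})+o(1)\,.$$
For base points on $\Gamma$ we have $\nu_*=0$ and $\eb_2=\beta$. The field in
\eqref{eq:B} is then linear, with $|\nabla\sB|=\tau_*q$. Write
$\nabla\nu=\nu_1\eb_1+\nu_2\eb_2$. In the variable $Y$, the zero line of $\sB$ has
direction $(-\nu_2,\nu_1)$. Hence its chord in $\mathcal D_L$ has length
$$\frac{2L}{|\nabla\nu|}\Big(\frac{\nu_2^2}{\delta_0}+\nu_1^2\Big)^{1/2}
=\frac{2Lq}{\delta_0|\nabla\nu|}\,.$$
Arguing as before, now with Proposition~\ref{prop:planar}(2), we find that,
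uniformly on $\Gamma$,
$$\frac{\tau I_L(Rx)}{2L}=-\frac{2\,\ee(\tau_*q)}{\Theta_0\Lambda\sqrt{\delta_0}\,|\nabla\nu|}
+O(L^{-1})+o(1)\,.$$
Letting $\kappa\to\infty$ and then $L\to\infty$ proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy} and Corollary~\ref{cor:cubic}]
Since $\ee$ is continuous and $\tau\leq c_1$, it is enough to consider sequences
along which $\tau$ converges. By \eqref{eq:virial}, Theorem~\ref{thm:apriori}(3)
and \eqref{eq:S},
$$\Es=R\eps^3\Big(-\frac\lambda2\,\mathfrak m(\Omega_R)+O(R^{-2/3})\Big)\,.$$
Theorem~\ref{thm:L4}(1) with $h=1$ concludes the proof of Theorem~\ref{thm:energy}.
In the corollary, $\eps\sim\Theta_0^2\rho/\kappa$, $R\sim\Theta_0^{-1/2}\kappa$
and $\tau\to0$.
\end{proof}

\section{Vortices and proof of Theorem~\ref{thm:vortex}}\label{sec:vortex}

The phase rotation in Step~2 is in the spirit of the study of zeros of minimizers
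by Elliott-Matano-Tang \cite{EMT}.

\begin{proof}[Proof of Theorem~\ref{thm:vortex}]
It suffices to find the loop along a subsequence of any given sequence, provided
that $C$ does not depend on the sequence.

{\bf Step 1.} (A compact class of limits.) In case (i), let $D=\R^2$, and let
$\mathcal W$ be the set of local minimizers for the constant field
$\sB=\sqrt{\delta_0}\,\nu_*$. By Theorem~\ref{thm:profile}, the limiting profile
belongs to $\mathcal W$.

In case (ii), let $D=\R^2\times\R_+$ and
$\sA=(\sqrt{1-\nu_*^2}\,t-\nu_*y_2,0,0)$. Consider the energy
$\int_D|\nabla_\sA W|^2-\lambda_*|W|^2+\frac{\lambda_*}2|W|^4$. Let $\mathcal W$
consist of the functions that minimize it under perturbations with bounded support
(free at $t=0$), and that satisfy
\begin{equation}\label{eq:column}
|W|\leq1\,,\qquad\int_{\{|y-Z|<1\}\times\R_+}|W|^2\leq C_3\quad(Z\in\R^2)\,.
\end{equation}
Let $z_\kappa$ represent $u$ at $p=Rx_\kappa$ as in Lemma~\ref{lem:gauge}. Then
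$|z_\kappa|\leq1$, and by \eqref{eq:test}, $z_\kappa$ is bounded in $H^1$ on
bounded sets. By Lemma~\ref{lem:normal}(3), the coefficients of $P$ converge
locally uniformly to those of $-i\nabla_\sA$. So a subsequence converges in $L^4$
on bounded sets, and both the equation and the non-negativity of \eqref{eq:var}
pass to the limit. Apply Lemma~\ref{lem:normal}(2) with
$\chi=e^{\gamma d-\gamma|x-x_0|/2}$, where $x_0$ is the boundary point with
coordinate $y=Z$. This gives \eqref{eq:column} for a fixed $C_3$. Hence the limit
belongs to $\mathcal W$.

In both cases $\mathcal W$ is invariant under horizontal magnetic translations.
Its elements are real analytic in $D$, by elliptic regularity. The class is compact
in $C^1_{\rm loc}(D)$: the local bounds are uniform, and the equation and
\eqref{eq:var} pass to the limit. Finally $0\notin\mathcal W$, because $|\sB|<1$ in
case (i) and $\zeta(|\nu_*|)<\lambda_*$ in case (ii).

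{\bf Step 2.} (For $W\in\mathcal W$, the set $\{W\neq0\}\subset D$ is connected.)
Suppose that $U$ is one of at least two components. The function $W\mathbf 1_U$ is
locally Lipschitz in $D$, with gradient $\mathbf 1_U\nabla W$. The function
$\widetilde W=W-2W\mathbf 1_U$ is not analytic, so it does not solve the equation.
Hence some $\varphi\in C_c^\infty(D)$ lowers its energy by an amount $\delta>0$.

By \eqref{eq:unit} or \eqref{eq:column}, there are Lipschitz functions $\chi_k$
with bounded support, equal to $1$ on $B(0,k)$, such that
$\int|W|^2|\nabla\chi_k|^2\to0$. Indeed, take a logarithmic cut-off in the two
horizontal variables, multiplied in case (ii) by a cut-off at a very large depth. Put
$$W_k^\pm=W+\big(e^{\pm i\pi\chi_k}-1\big)W\mathbf 1_U\,.$$
The two energy differences between $W_k^\pm$ and $W$ have mean
$\pi^2\int_U|W|^2|\nabla\chi_k|^2$. For large $k$, one of them is therefore less
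than $\delta$, and $W_k^\pm=\widetilde W$ near the support of $\varphi$. For that
sign, $W_k^\pm+\varphi$ has less energy than $W$, a contradiction.

{\bf Step 3.} (A loop for the limit.) For $Z\in\R^2$, let $B_Z$ be the closed unit
ball centered at $Z$ in case (i), and at $(Z,2)$ in case (ii). There are $c,C>0$,
depending only on $\mathcal W$, such that for all $W\in\mathcal W$:
\begin{itemize}
\item each $B_Z$ contains a point where $|W|\geq c$\,;
\item if $|Z-Z'|\leq1$, two such points of $B_Z$ and $B_{Z'}$ are joined by a
polygonal path of length at most $C$ on which $|W|\geq1/C$, and in case (ii) also
$t\geq1/C$.
\end{itemize}
If the first claim failed, a limit of translates would vanish on a ball, hence
identically, contradicting $0\notin\mathcal W$. If the second failed, take a limit
of translates and of the two points. By Step~2, the limiting points are joined by
a polygonal path avoiding the zeros of the limit. With two short segments added,
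this path would serve for the approximating functions, a contradiction. By
compactness, we also have $|\nabla_\sA W|\leq C$ on these paths.

Place $O(L)$ points $Z$, at spacing at most $1$, along $\partial\mathcal D_L$ in
case (i), or along $\{|y|=L\}$ in case (ii). Joining the corresponding paths gives
a loop $\mathcal L_0$ of length $O(L)$, and
$$2\pi\deg(W,\mathcal L_0)=\oint_{\mathcal L_0}\sA
+\oint_{\mathcal L_0}{\rm Im}\frac{\nabla_\sA W}W=\pi\nu_*L^2+O(L)\,.$$
Here we used Stokes' formula. The flux through the ellipse or the disc is
$\pi\nu_*L^2$, and $\mathcal L_0$ is joined to its boundary by a surface of area $O(L)$.

{\bf Step 4.} (Back to $\psi$.) In case (i), regard $\mathcal L_0$ as a loop in the
variable $Y$ at depth $t=1$, and write $z_\kappa=v_\kappa$. In both cases, near
$\mathcal L_0$, the difference between $z_\kappa$ and its limit is bounded in $H^1$
and tends to zero in $L^2$. By Fubini's theorem, we can translate $\mathcal L_0$
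by a small vector of $\R^3$, depending on $\kappa$, so that these two properties
hold for the restriction to the translated loop. By one-dimensional interpolation,
the difference then tends to zero uniformly on that loop.

The limit is continuous and does not vanish near $\mathcal L_0$. So, for large
$\kappa$, $z_\kappa$ has no zero on the translated loop and has degree
$\deg(W,\mathcal L_0)$ there. The function $\psi$ is continuous in $\Omega$. It
differs from $z_\kappa$ by a change of variables, a positive factor and a
single-valued phase. The image of the loop in $\Omega$ therefore has all the
required properties.
\end{proof}

\appendix
\section{Gauge transformation}

Let $p\in\partial\Omega_R$, $\nu_p=\nu_R(p)$ and $\sigma_p=\sqrt{1-\nu_p^2}$. Take a
direct orthonormal frame at $p$ with $\eb_3=\nb(p/R)$ and
$\beta=\sigma_p\eb_2+\nu_p\eb_3$. Near $p$, within distance $cR$, we have
$\Omega_R=\{x_3>f(x_1,x_2)\}$ with $f(y)=Rf_p(y/R)$. The functions $f_p$ vanish to
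second order at the origin and are bounded in every $C^k$, uniformly in $p$. The
coordinates $y=(x_1,x_2)$ and $t=x_3-f(y)$ have Jacobian one.

\begin{lem}\label{lem:gauge}
There is a real polynomial $\vartheta_p$ such that, if
$v(x)=e^{i\vartheta_p(x)}z(y,t)$, then $-i\nabla_{\!A}v=e^{i\vartheta_p}Pz$, where
$$P=P^\flat-(\partial_1f,\partial_2f,0)D_t-\big(\ab-\ab(p)\big)\,,\qquad
P^\flat=\big(D_1-\sigma_pt-\sigma_pf+\nu_py_2,\ D_2,\ D_t\big)\,.$$
\end{lem}

\begin{proof}
The affine fields $\Fb+\ab(p)$ and $(\sigma_px_3-\nu_px_2)\eb_1$ both have curl
$\beta$. Their difference is thus the gradient of a polynomial $\vartheta_p$. It
remains to use $x_3=t+f$, $\partial_{x_3}=\partial_t$ and
$\partial_{x_j}=\partial_{y_j}-(\partial_jf)\partial_t$ for $j=1,2$.
\end{proof}

\section{$\curl$-$\Div$ elliptic estimate}

\begin{lem}\label{lem:reg}
Let $\ab\in L^6(\R^3)$ with $\nabla\ab\in L^2$ and $\Div\ab=0$. Suppose that
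$\mathbf J=\curl\curl\ab=-\Delta\ab$ belongs to $L^2\cap L^{6/5}$. Then, with a
universal $C$,
$$\|\nabla\ab\|\leq C\|\mathbf J\|_{L^{6/5}}\,,\qquad
\|\nabla\ab\|_{L^6}\leq C\|\mathbf J\|\,,\qquad
|\ab(x)-\ab(x')|\leq C\|\mathbf J\|\,|x-x'|^{1/2}\,.$$
\end{lem}

\begin{proof}
We have $\|\nabla\ab\|^2=\int\mathbf J\cdot\ab\leq C\|\mathbf J\|_{L^{6/5}}\|\nabla\ab\|$
by Sobolev's inequality. By Plancherel's theorem, $\|\nabla^2\ab\|=\|\mathbf J\|$.
The other two bounds follow from the Sobolev and Morrey inequalities.
\end{proof}

\end{document}
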